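# Voronoi summation on GL(n) with joint ramification: the optimal dual modulus and sharp bounds for ramified Kloosterman sums

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

### 1.1 Previous results

The Voronoi formula for $\mathrm{GL}_n$ is due to Miller–Schmid [MS] in level one and to Ichino–Templier [IT] adelically; see also Jiang–Li [JL].

Corbett [C, Theorem 1.1] allowed the level $N$ and the modulus $\ell$ to share prime factors. His dual sum has denominator $[\ell,N]\ell^{n-1}\operatorname{rad}(N)^n$, and its coefficients are $p$-adic Bessel transforms defined by Mellin inversion. For twist-minimal supercuspidal components he reduces the denominator to $[N,\ell^n]$ and writes the transform as an average of twisted root numbers, a "ramified Kloosterman sum". He bounds this sum trivially and asks for a uniform evaluation.

The best further results known to me are the following.

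* For $n=2$, Assing–Corbett [AC] describe the dual sum through expansions at cusps. For $n=2$ and odd $p$, Assing [A1] evaluates the local transforms and bounds them sharply.
* For general $n$, Assing [A2] and Shen–Wu [SW] evaluate the transform in the stable range, where the modulus is so ramified that only the central character matters.
* Shen–Wu also write the kernel as a convolution of supercuspidal kernels, and express these through the Langlands parameter in the essentially tame case. They leave such an expression for general supercuspidals open.

We determine the optimal dual modulus, evaluate the ramified Kloosterman sums by one formula covering all representations and all primes, and bound them with the best possible exponent.

### 1.2 Notation

Fix $n\ge2$. **All implied constants depend only on $n$.** Call a prime $p$ *large* if $p>2n+1$, and *small* otherwise. Put $q=p$ for odd $p$, and $q=4$ for $p=2$.

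Extend $v=v_p$ and $|\cdot|=|\cdot|_p$ to $\overline{\mathbb Q}_p$. Let $\psi=\psi_p$ be the standard character of $\mathbb Q_p$, so that $\prod_p\psi_p(x)=e(x)$ on $\mathbb Q$, and put $\psi_\infty(x)=e(-x)$. Additive measures are self-dual, and $\operatorname{vol}(\mathbb Z_p^\times,d^\times u)=1$. Let $\mathfrak X$ be the group of characters of $\mathbb Q_p^\times$ trivial on $p$. Conductor exponents are written $\mathfrak f(\cdot)$.

Let $\pi$ be an irreducible unitary generic representation of $\mathrm{GL}_n(\mathbb Q_p)$. Its supercuspidal support consists of representations $\pi_j$ of $\mathrm{GL}_{n_j}(\mathbb Q_p)$. List the numbers $\mathfrak f(\pi_j)/n_j$, each $n_j$ times, as $\sigma_1,\dots,\sigma_n$, and put
$$D(k)=\sum_{i=1}^n\max(\sigma_i,k,1).$$

The factors $L(s,\pi\otimes\chi)$ have no poles in $\Re s\ge\frac12$. With $Y=p^{1/2-s}$ we may therefore expand
$$\gamma(s,\pi\otimes\chi,\psi)=\sum_j\gamma_j(\chi)Y^j\qquad(\Re s\le\tfrac12).$$
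Since $|\gamma|=1$ on $\Re s=\frac12$, we have $\sum_j|\gamma_j(\chi)|^2=1$. If $L(s,\pi\otimes\chi)=1$, the only nonzero coefficient is the root number, at $j=\mathfrak f(\pi\otimes\chi)$.

For $k\in\mathbb Z$ and $z\in\mathbb Q_p^\times$, define the **ramified Kloosterman sum**
$$\mathrm{Kl}_k(z)=\sum_{\chi\in\mathfrak X}G_k(\chi)\,\gamma_{k-v(z)}(\chi)\,\chi(z),\qquad G_k(\chi)=\int_{\mathbb Z_p^\times}\psi(p^{-k}u)\chi(u)\,d^\times u. \tag{1}$$
Up to normalisation, this is the local factor of Corbett's sum $S_f$ when the latter is defined. Parseval's identity gives $\int|\mathrm{Kl}_k|^2d^\times z=1$. For $k\ge1$ the trivial bound is $p^{k/2}$, and square-root cancellation means $\mathrm{Kl}_k\ll1$.

### 1.3 The summation formula

Let $\Pi=\otimes\pi_v$ be a unitary cuspidal representation of $\mathrm{GL}_n(\mathbb A_{\mathbb Q})$ of conductor $N$. Let $A(m_1,\dots,m_{n-1})$ be the Fourier coefficients of its newform, normalised as in [C].

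These coefficients are multiplicative and even in each variable. By [Mi], at every prime, $A(p^{k_1},\dots,p^{k_{n-1}})$ is the Schur polynomial of the partition $(k_i+\dots+k_{n-1})_i$ in the inverse roots of $L(s,\pi_p)^{-1}$, padded with zeros. Let $\tilde A(m)$ be the $|m|$-th coefficient of $L(s,\tilde\Pi)$.

For $\phi\in C_c^\infty(\mathbb R^\times)$ put
$$\phi^*(y)=\frac1{4\pi i}\sum_{\epsilon=0,1}\operatorname{sgn}(y)^\epsilon\int_{(-1)}\gamma(s,\pi_\infty\otimes\operatorname{sgn}^\epsilon,\psi_\infty)\,|y|^{s-1}\int_{\mathbb R}\phi(x)\operatorname{sgn}(x)^\epsilon|x|^{s-1}dx\,ds .$$

**Theorem 1.** Let $\ell,m_2,\dots,m_{n-1}$ be arbitrary positive integers, and let $S$ be the set of primes dividing $N\ell m_2\cdots m_{n-1}$. Let $a\neq0$ be an integer prime to $S$. Put $k_p=v_p(\ell)$ and
$$\Lambda=\prod_{p\in S}p^{D_p},\qquad D_p=\begin{cases}D(k_p)&p\mid \ell m_2\cdots m_{n-1},\\ \mathfrak f(\pi_p)&\text{otherwise.}\end{cases}$$
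Write $m_S$ for the positive $S$-part of $m$. Then
$$\sum_{m\ne0}A(m,m_2,\dots,m_{n-1})\,e\Big(\frac{am}{\ell}\Big)\phi(m)=\sum_{m\neq0}\Big(\frac{m_S}{\Lambda}\Big)^{1/2}\tilde A\Big(\frac m{m_S}\Big)\,\phi^*\Big(\frac m\Lambda\Big)\prod_{p\in S}H_p\Big(\frac m\Lambda\Big),$$
where
$$H_p(y)=\sum_{i\ge0}A_p(i)\,p^{-i/2}\,\mathrm{Kl}_{k_p-i}(\ell y/a),\qquad A_p(i)=A(p^i,p^{v(m_2)},\dots,p^{v(m_{n-1})}).$$
The modulus $\Lambda$ is optimal in the following sense. If $p\nmid m_2\cdots m_{n-1}$, the maximum of $-v(y)$ on the support of $H_p$ is exactly $D_p$ for $p>n+1$, and is $D_p-O(1)$ for $p\le n+1$.

Take $m_2=\dots=m_{n-1}=1$. Since $\sum\sigma_i\le\mathfrak f(\pi_p)$, we have $\Lambda\mid[\ell,N]\ell^{n-1}$. The gain over [C, Theorem 1.1] is thus at least $\operatorname{rad}(N)^n$, and it can be as large as $\ell^{n-1}\operatorname{rad}(N)^n$.

The hypothesis $(m_2\cdots m_{n-1},N)=1$ of [C] is also removed. Periodic weights and dilates of the coefficient sequence are covered by linearity.

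### 1.4 Evaluation and bounds

For an étale $\mathbb Q_p$-algebra $E$, put $\psi_E=\psi\circ\operatorname{Tr}$, and let $\lambda_E$ be its Langlands constant. Let $w_E(b)$ be the normalised quadratic Gauss sum of $x\mapsto\psi_E(bx^2/2)$, defined in (4), and put $w=w_{\mathbb Q_p}$.

**Theorem 2.** There is an integer $\kappa=\kappa(n,p)\ge1$, equal to $1$ for large $p$, with the following property. For every $\pi$, the construction of §3.1 attaches to its Langlands parameter an étale algebra $E$ of degree $n$, a quasi-character $\Theta$ of $E^\times$ and an element $\beta\in E$ satisfying (a)–(c).

**(a)** We have $\gamma(s,\pi\otimes\chi,\psi)=\lambda_E\,\gamma(s,\Theta\cdot\chi\circ\mathrm{Nm},\psi_E)$ for all but $O(1)$ characters $\chi\in\mathfrak X$.

**(b)** Let $k>\kappa$. Put $P(X)=\mathrm{Nm}(X+\beta)=\prod_{i=1}^n(X+\beta_i)$ and $R(c)=-P(c)/(zc)$, and let
$$\Omega=\{c\in\mathbb Q_p:\ |c|=p^k,\ \ R(c)\in1+q\mathbb Z_p,\ \ |c+\beta_i|>p^\kappa\text{ for all }i\}.$$
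Then
$$\mathrm{Kl}_k(z)=p^{-k/2}\int_\Omega T(c)\,dc+\mathcal E, \tag{2}$$
where
$$T(c)=\lambda_E\,w_E(\beta+c)\,w(-c)\,\Theta(\beta+c)^{-1}\,\psi\big(\operatorname{Tr}\beta+(n-1)c-c\log R(c)\big)$$
has modulus one. The remainder $\mathcal E$ is a sum of at most $np^\kappa$ terms of (1), and $|\mathcal E|\le np^{\kappa-k/2}$. It vanishes unless some $\sigma_i$ equals $k$.

**(c)** Suppose that $p$ is large, $k\ge2$, no $\sigma_i$ equals $k$, and $r=\#\{i:\sigma_i<k\}\ne1$. Then
$$\mathrm{Kl}_k(z)=\sum_{\substack{c\in\mathbb Q_p,\ |c|=p^k\\P(c)+zc=0}}w\big((1-r)c\big)\,T(c),$$
and the sum has at most $|r-1|$ terms.

For $p>n$, part (a) is classical and has no exceptions. Its content here is that wild primitive parameters behave in the same way, with the number of exceptions bounded independently of the conductor.

For $k\ge1$, put $\delta=v_p(n!)$, which is $0$ for $p>n$. Define
$$r_-=\#\{i:\sigma_i<k-\delta\},\qquad r_+=\#\{i:\sigma_i\le k+\delta\},$$
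$$J=\{r_-,r_-+1,\dots,r_+\}\cup\{1\},\qquad \nu=\#J-1.$$
Call $(\pi,k)$ *exceptional* if exactly one $\sigma_i$ is smaller than $k$ and none equals $k$. If $(\pi,k)$ is not exceptional, then $1\le\nu\le n$.

**Theorem 3.** For every prime $p$, every non-exceptional $(\pi,k)$ and every $z$,
$$\mathrm{Kl}_k(z)\ll p^{\,k\left(\frac12-\frac1{\nu+1}\right)}.$$
The exponent is best possible. For every large $p$ and all $0\le r_-\le r_+\le n$ with $(r_-,r_+)\ne(1,1)$, there are arbitrarily large $k$ and tempered $\pi$ with these invariants such that
$$\max_z|\mathrm{Kl}_k(z)|\ge\tfrac12\,p^{\,k\left(\frac12-\frac1{\nu+1}\right)}.$$
If $(r_-,r_+)=(0,n)$ and $p$ is sufficiently large in terms of $n$, one can take $\pi$ supercuspidal.

For example, let $p\mid\ell$ and let $\pi_p$ be any supercuspidal representation. Then $H_p(y)=A_p(0)\,\mathrm{Kl}_{k_p}(\ell y/a)$ with $A_p(0)\in\{0,1\}$. We obtain $H_p\ll1$ unless $|\mathfrak f(\pi_p)/n-k_p|\le\delta$, and $H_p\ll p^{k_p(1/2-1/(n+1))}$ in all cases.

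The exceptional case must be excluded, as Templier [Te] found for $n=2$. Take $k\ge2$ and $\pi=1\boxplus\theta_2\boxplus\dots\boxplus\theta_n$, with $\theta_i$ unitary and $\mathfrak f(\theta_i)\ge2k$. There are $b_i$ of valuation $-\mathfrak f(\theta_i)$ such that $\varepsilon(\theta_i\chi)=\chi(b_i)^{-1}\varepsilon(\theta_i)$ whenever $\mathfrak f(\chi)\le k$. At $z=-\prod b_i$, all nonzero terms of (1) are then equal, so $|\mathrm{Kl}_k(z)|=(1-1/p)p^{k/2}$. Theorems 1 and 2(a),(b) still apply in the exceptional case.

We use the local Langlands correspondence and the standard properties of local factors [Ta] freely. The stationary-phase evaluation of abelian Gauss sums in §3.2 is classical. The subdivision in §4 adapts the classical treatment of polynomial exponential sums, as in [CZ].

## 2. Proof of Theorem 1

### 2.1 The identity

Fix $p$, and write $k=k_p$ and $d=\deg_YL(s,\pi_p)^{-1}$. Let $h_i$ be the coefficient of $p^{-is}$ in $L(s,\pi_p)$.

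Expanding the Jacobi–Trudi determinant along its first row expresses $A_p(i)$ as a fixed linear combination of the $h_{i+t}$ with $t\ge0$. Hence
$$\sum_iA_p(i)p^{-is}=Q(Y)L(s,\pi_p),\qquad Q\in\mathbb C[Y],\quad\deg Q\le d. \tag{3}$$

Put $\Phi_p(x)=A_p(v(x))\psi(ax/\ell)$, with $A_p(i)=0$ for $i<0$. Write $Z(s,\chi,\Phi)=\int\Phi(x)\chi(x)|x|^sd^\times x$. For $p\in S$ and $\chi\in\mathfrak X$,
$$Z(s,\chi,\Phi_p)=\chi(\ell/a)\sum_{i\ge0}A_p(i)p^{-i/2}G_{k-i}(\chi)Y^i .$$
Put $\Phi_p^*(y)=|y|^{-1/2}H_p(y)$. Multiplying absolutely convergent series on $|Y|=1$ gives
$$Z(1-s,\chi^{-1},\Phi_p^*)=\gamma(s,\pi_p\otimes\chi,\psi)\,Z(s,\chi,\Phi_p).$$
This identity also holds for $p\notin S$, with $\Phi_p^*(y)=\tilde A(p^{v(y)})1_{\mathbb Z_p}(y)$. It holds at infinity with $\Phi_\infty=\phi$ and $\Phi^*_\infty=\phi^*$.

Let $\Phi$ and $\Phi^*$ be the products of these functions over all places. On the idele class group consider
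$$F(x)=\sum_{y\in\mathbb Q^\times}\Phi(yx),\qquad F^*(x)=|x|^{-1}\sum_{y\in\mathbb Q^\times}\Phi^*(y/x).$$
Their Mellin transforms are $Z(s,\chi,\Phi)$ for $\Re s\ge2$ and $Z(1-s,\chi^{-1},\Phi^*)$ for $\Re s\le-1$. Only finitely many Dirichlet characters $\chi$ occur.

By (3), $Z(s,\chi,\Phi)$ is the finite part of $L(s,\Pi\otimes\chi)$ times a Dirichlet polynomial times a Mellin transform of $\phi$. It is therefore entire and decays rapidly in vertical strips. By the functional equation it continues $Z(1-s,\chi^{-1},\Phi^*)$. Mellin inversion and a contour shift give $F(1)=F^*(1)$.

This standard argument proves the formula, provided that $H_p(y)=0$ for $-v(y)>D_p$.

### 2.2 The support

The maximum of $-v(y)$ on the support of $H_p$ is the largest top degree in $Y$ of $\gamma(s,\pi_p\otimes\chi,\psi)Z(s,\chi,\Phi_p)$, as $\chi$ varies.

Let $\rho_j$ be the irreducible Weil representation corresponding to $\pi_j$, and let $\operatorname{sl}$ denote the slope in the upper numbering. Then $1+\operatorname{sl}(\rho_j)=\max(\mathfrak f(\pi_j)/n_j,1)$. The gamma factor of an unramified character has top degree $1$. Multiplicativity therefore gives
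$$\deg\gamma(s,\pi_p\otimes\chi,\psi)=\sum_jn_j\big(1+\operatorname{sl}(\rho_j\otimes\chi)\big)\le D(\mathfrak f(\chi)).$$
For $\chi=1$ there is equality, which says that $\mathfrak f(\pi_p)+d=D(1)$.

If $p\nmid\ell m_2\cdots m_{n-1}$, only $\chi=1$ occurs, and $\gamma Z=\varepsilon(s,\pi_p,\psi)L(1-s,\tilde\pi_p)$ has degree exactly $\mathfrak f(\pi_p)$.

Otherwise, if $d=0$, each $Z(s,\chi,\Phi_p)$ is constant by (3) and vanishes for $\mathfrak f(\chi)>k$. So the degree is at most $D(k)$.

If $d\ge1$, some $\sigma_i$ is $0$. Hence $D(h)+k-h\le D(k)$ for $1\le h\le k$. There are two kinds of character.

* If $\mathfrak f(\chi)=h\ge1$, then $Z$ vanishes for $h>k$ and is otherwise a multiple of $Y^{k-h}$. So $\deg\gamma Z\le D(h)+k-h\le D(k)$.
* If $\chi=1$, then $Z$ differs from (3) by a polynomial of degree less than $k$. Thus $Z/L(s,\pi_p)$ is a polynomial of degree at most $d+\max(k,1)-1$. So $\deg\gamma Z\le D(1)+\max(k,1)-1\le D(k)$.

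### 2.3 Optimality

Let $p\nmid m_2\cdots m_{n-1}$. The case $k=0$ was settled above. For $k=1$ and $\chi=1$, the polynomial $Z/L=1-\frac p{p-1}L^{-1}$ has degree exactly $d$, so $\deg\gamma Z=D(1)$.

Let $k\ge2$ and $\mathfrak f(\chi)=k$. Then $Z$ is a nonzero constant. We have $\operatorname{sl}(\rho_j\otimes\chi)=\max(\operatorname{sl}\rho_j,k-1)$ unless $\operatorname{sl}\rho_j=k-1$. Moreover,
$$\operatorname{sl}(\chi/\chi')\le\max\big(\operatorname{sl}(\rho_j\otimes\chi),\operatorname{sl}(\rho_j\otimes\chi')\big).$$

If $p>n+1$, choose $n+1$ characters of conductor exponent $k$ whose ratios all have conductor exponent $k$. Each $\rho_j$ loses slope for at most one of them. So one of them has $\deg\gamma=D(k)$.

If $p\le n+1$, use the characters $\chi^{1+ip}$ with $0\le i\le n$. Their ratios have conductor exponent $k-O(1)$, and the same argument gives $\deg\gamma\ge D(k)-O(1)$ for one of them. ∎

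## 3. Proof of Theorem 2

Let $\log$ be the $p$-adic logarithm with $\log p=0$, and put $\chi_c(x)=\psi(c\log x)$. Every $\chi\in\mathfrak X$ is uniquely $\omega\chi_c$, where $c\in\mathbb Q_p/q^{-1}\mathbb Z_p$ and $\omega\in\mathfrak X$ is trivial on $1+q\mathbb Z_p$. There are $q(1-1/p)$ such $\omega$. If $p^k>q$, then $\mathfrak f(\omega\chi_c)=k$ exactly when $|c|=p^k$.

### 3.1 A monomial model for every parameter

We use two known results.

* A primitive irreducible representation of the Weil group of a $p$-adic field has dimension a power of $p$ [Ko].
* (Deligne [D, Lemme 4.16].) If $\tau$ is a $d$-dimensional representation of $W_K$, then for all sufficiently ramified quasi-characters $\eta$,
$$\gamma(s,\tau\otimes\eta,\psi_K)=\gamma(s,\eta\det\tau,\psi_K)\,\gamma(s,\eta,\psi_K)^{d-1}.$$

**Lemma 4.** For each $p$ there is a finite list of pairs $(K,\tau)$, with $[K:\mathbb Q_p]\dim\tau\le n$, such that every irreducible representation of $W_{\mathbb Q_p}$ of dimension at most $n$ is $\operatorname{Ind}_{K/\mathbb Q_p}(\tau\otimes\theta)$ for a listed pair and a quasi-character $\theta$ of $K^\times$. For $p>n$ one can take all $\tau$ trivial.

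*Proof.* The representation is induced from a primitive representation $\rho'$ of some $W_K$. If $p>n$, then $\rho'$ is one-dimensional.

In general, an unramified twist of $\rho'$ has finite image. By Jordan's theorem, this image has an abelian normal subgroup of index $O(1)$. By Clifford theory and primitivity, that subgroup is scalar. So the projective image of $\rho'$ has order $O(1)$.

The field $\mathbb Q_p$ has finitely many extensions of bounded degree, and a finite group has finitely many irreducible projective representations up to equivalence. So there are finitely many possibilities for $K$ and the projectivisation of $\rho'$. Fix one lift $\tau$ of each. Any other lift is a twist of $\tau$. ∎

We take the list to contain $(\mathbb Q_p,1)$. For each listed field $K$ we now fix an ideal $\mathfrak a$ of $\mathcal O_K$.

* For large $p$, put $M=1$ and $\mathfrak a=\mathfrak p_K$.
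* For small $p$, put $\mathfrak a=p^M\mathcal O_K$. Choose $M=M(n,p)\ge3$ so large that each listed $\tau$ is trivial on the ramification group $W_K^{v_K(p^M)}$, and Deligne's identity holds for every $\eta$ nontrivial on $1+\mathfrak a$.

In both cases $\log:1+\mathfrak a\to\mathfrak a$ is an isometric isomorphism, and $1+\mathfrak a$ consists of squares.

Write each constituent $\rho_j$ of the semisimplified parameter of $\pi$ as $\operatorname{Ind}(\tau\otimes\theta)$, and let $d=\dim\tau$. Choose $b\in K$ such that
$$\theta(1+x)=\psi_K(b\log(1+x))\qquad(x\in\mathfrak a),$$
taking $b=0$ if $\theta$ is trivial on $1+\mathfrak a$.

This constituent contributes $d$ factors $K$ to $E$. They carry the characters $\theta\det\tau,\theta,\dots,\theta$, and each carries the element $b$. This defines $(E,\Theta,\beta)$. Write $\mathfrak a_E$ for the product of the ideals $\mathfrak a$.

Call $c$, and each $\omega\chi_c$, *regular* if $|c|>p^\kappa$ and $|c+\beta_i|>p^\kappa$ for all $i$. Take $\kappa=1$ for large $p$. For small $p$, take $\kappa\ge2$ so large that, for all listed pairs:

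* $|b|>p^\kappa$ implies that $x\mapsto\psi_K(bx)$ is nontrivial on $\mathfrak a^3$;
* $\mathfrak f(\operatorname{Ind}(\tau\otimes\theta))\le\kappa$ whenever $\theta$ is trivial on $1+\mathfrak a$.

The model has the following properties, which are all that we use in proving (b), (c) and Lemmas 6 and 7.

**(M1)** For $\chi=\omega\chi_c$ and $x\in\mathfrak a_E$,
$$(\Theta\cdot\chi\circ\mathrm{Nm})(1+x)=\psi_E\big((\beta+c)\log(1+x)\big).$$

**(M2)** The identity in Theorem 2(a) holds for regular $\chi$.

**(M3)** The multisets $\{\max(\sigma_i,\kappa)\}$ and $\{\max(-v(\beta_i),\kappa)\}$ are equal.

Property (M1) holds because $\det\tau$ and $\omega\circ\mathrm{Nm}$ are trivial on $1+\mathfrak a$. Property (M2) follows from inductivity and Deligne's identity.

For (M3), first suppose that $\theta$ is trivial on $1+\mathfrak a$. Then $b=0$ and the corresponding $\sigma$ is at most $\kappa$. Otherwise $\mathfrak f(\tau\otimes\theta)=d\,\mathfrak f(\theta)$. The conductor formula for induction then gives
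$$\sigma=\frac{\mathfrak f(\theta)+v_K(\mathfrak d_K)}{e(K/\mathbb Q_p)}=-v(b),$$
where $\mathfrak d_K$ is the different.

For $p>n$ the identity in (a) holds for all $\chi$. For $p\le n$ there are at most $(n+1)p^\kappa=O(1)$ irregular characters. This proves (a).

### 3.2 Gauss sums

Define
$$w_K(b)=|b|_K^{1/2}\int_{\mathfrak a}\psi_K(bx^2/2)\,dx, \tag{4}$$
where $|\cdot|_K$ is the normalised absolute value. Let $w_E$ be the product over the factors of $E$. Multiplying $b$ by the square of a unit does not change (4).

We use two elementary facts about restricted power series.

**(I)** If $F\in\mathcal O_K\langle X\rangle$ and $F\equiv X\bmod\mathfrak p_K$, then $F$ is an isometric bijection of $\mathcal O_K$. It therefore preserves Haar measure.

**(II)** Let $\mathfrak a=y\mathcal O_K$, and suppose $U(yX)\in1+4\mathfrak p_K\mathcal O_K\langle X\rangle$. Then replacing $x^2$ by $x^2U(x)$ does not change (4). Indeed, (I) applies to the substitution $x\mapsto x\sqrt{U(x)}$.

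**Lemma 5.** Let $\eta$ be a quasi-character of $K^\times$ with $\eta(1+x)=\psi_K(b\log(1+x))$ for $x\in\mathfrak a$, where $|b|>p^\kappa$. Then
$$\gamma(s,\eta,\psi_K)=\eta(b)^{-1}\psi_K(b)\,w_K(b)\,|b|_K^{1/2-s}.$$

*Proof.* For large $p$ the field $K$ is tame, so $|b|>p$ implies that $\eta$ is nontrivial on $1+\mathfrak a$. For small $p$ it is nontrivial on $1+\mathfrak a^3$. Thus $b\mathfrak p_K^{\mathfrak f(\eta)}=\mathfrak d_K^{-1}$, and Tate's formula reads
$$\gamma(s,\eta,\psi_K)=\eta(b)^{-1}|b|_K^{1-s}\int_{\mathcal O_K^\times}\eta(u)^{-1}\psi_K(bu)\,du .$$

For $t\in\mathfrak p_K^{\mathfrak f(\eta)}\mathfrak a^{-1}$ we have $\log(1+t)-t\in t\mathfrak a$, so $\eta(1+t)=\psi_K(bt)$. Replace $u$ by $u(1+t)$ and average over these $t$. This restricts the integral to $u\in1+\mathfrak a$, where it equals
$$\psi_K(b)\int_{\mathfrak a}\psi_K\big(b(x-\log(1+x))\big)\,dx .$$

Now apply (II) with $U(x)=1+2\sum_{j\ge3}(-x)^{j-2}/j$. Its hypothesis holds for large $p$ because $j-2>n\,v(j)$ for $j\ge3$. It holds for small $p$ because $M\ge3$. ∎

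### 3.3 Proof of (b)

As $k>\kappa$, only characters $\chi=\omega\chi_c$ with $|c|=p^k$ contribute to (1). For these, Lemma 5 gives
$$G_k(\chi)=\frac{p^{-k/2}}{1-1/p}\,\gamma(\tfrac12,\chi^{-1},\psi)=\frac{p^{-k/2}}{1-1/p}\,\chi(-c)\psi(-c)w(-c).$$

At most $np^\kappa(1-1/p)$ of them are irregular. Let $\mathcal E$ be their contribution. Since $|\gamma_j(\chi)|\le1$, we have $|\mathcal E|\le np^{\kappa-k/2}$. An irregular $c$ with $|c|=p^k$ forces some $|\beta_i|=p^k$, and then some $\sigma_i=k$ by (M3).

For regular $\chi$, properties (M1), (M2) and Lemma 5 give
$$\gamma(s,\pi\otimes\chi,\psi)=\lambda_E\,\Theta(\beta+c)^{-1}\chi(P(c))^{-1}\psi(\operatorname{Tr}\beta+nc)\,w_E(\beta+c)\,|P(c)|^{1/2-s}.$$
So $\chi$ contributes to (1) only if $|R(c)|=1$. Its term then depends on $\omega$ only through $\chi(R(c))^{-1}$.

The sum over $\omega$ is $q\,p^{-k/2}T(c)$ if $R(c)\in1+q\mathbb Z_p$, and $0$ otherwise. Each class modulo $q^{-1}\mathbb Z_p$ has measure $q$, which gives (2). Finally, $T(c)$ is a product of two root numbers of unitary representations and the value $\chi(z)$, so $|T(c)|=1$. ∎

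### 3.4 The phase, and proof of (c)

Let $c,c+t\in\Omega$, with $t/(\beta+c)\in\mathfrak a_E$ and $t/c\in p^M\mathbb Z_p$. The Gauss sums in $T$ then agree at $c$ and $c+t$. By (M1), $T(c+t)=T(c)\psi(f(t))$, where
$$f(t)=-\sum_i\beta_i\log\Big(1+\frac t{\beta_i+c}\Big)+(n-1)t-(c+t)\log R(c+t)+c\log R(c).$$
This is a power series in $t$, convergent for $|t|<\min_i(|c|,|\beta_i+c|)$.

Put $x=c+t$. The rational terms in $f'(t)$ sum to
$$-\sum_i\frac{\beta_i}{\beta_i+x}+(n-1)-\sum_i\frac x{\beta_i+x}+1=0.$$
We obtain the key relation
$$T(c+t)=T(c)\psi(f(t)),\qquad f(0)=0,\qquad f'(t)=-\log R(c+t). \tag{5}$$

Put
$$g(c)=p^k\big(P(c)/z+c\big),\qquad\tilde P(u)=p^kP(p^{-k}u)/z,\qquad\tilde g(u)=g(p^{-k}u)=\tilde P(u)+u .$$
Then $R(c)=1-g(c)/(p^kc)$, and so $|R(c)-1|=|g(c)|$ when $|c|=p^k$.

Now assume the hypotheses of (c). Then $\mathcal E=0$, and $|P(c)|$ is constant on $|c|=p^k$. If this constant is not $|z|p^k$, both sides of the formula vanish.

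Otherwise $\tilde g\equiv\alpha u^r+u\pmod p$ for a unit $\alpha$. This polynomial has at most $|r-1|$ nonzero roots modulo $p$, all simple. By Hensel's lemma, $\Omega$ is the disjoint union of the sets $c(1+p\mathbb Z_p)$, over the roots $c$ appearing in (c).

Fix such a root and put $\xi_i=c/(\beta_i+c)$. Exactly $r$ of the $\xi_i$ reduce to $1$, and the others reduce to $0$. Since $R(c)=1$, relation (5) gives
$$f(cx)=c\sum_{j\ge1}(-1)^{j-1}\Big(1-\sum_i\xi_i^j\Big)\frac{x^{j+1}}{j(j+1)}=\frac{(1-r)c\,x^2}2\,U(x),$$
with $U(pX)\in1+p\mathbb Z_p\langle X\rangle$. By (II), the integral of $T$ over $c(1+p\mathbb Z_p)$ is $p^{k/2}w((1-r)c)T(c)$. ∎

## 4. The upper bound in Theorem 3

For small $p$ and $k\le\kappa+\delta$, the trivial bound suffices. The case of large $p$ and $k=1$ is treated in §4.4. Until then, assume $k>\kappa+\delta$. Since $\mathcal E\ll1$, it suffices to prove
$$\int_\Omega T(c)\,dc\ll p^{k\nu/(\nu+1)}. \tag{6}$$

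For a ball $B=c_0+t_0\mathbb Z_p$, let $|B|=|t_0|$, which is both its radius and its measure. Let $\|g\|_B$ be the largest absolute value of a coefficient of $g(c_0+t_0x)$. If $g=g_n\prod_\xi(X-\xi)$, then
$$\|g\|_B=|g_n|\prod_\xi\max(|B|,|c_0-\xi|). \tag{7}$$
Put $\Delta(B)=|B|\,\|g\|_B$, an integral power of $p$. Put $\Delta_0=p$ for large $p$, and $\Delta_0=p^{M+1}$ for small $p$.

Call a ball $B\subset\{|c|=p^k\}$ *good* if $\|g\|_B\le1/q$. In that case $|R-1|<1$ on the whole disc $|c-c_0|\le|B|$ in $\overline{\mathbb Q}_p$. So $P$ has no zero there, that is, $|c_0+\beta_i|>|B|$ for all $i$. In particular, a good ball is either contained in $\Omega$ or disjoint from it.

### 4.1 The integral over a good ball

**Lemma 6.** Let $B\subset\Omega$ be good.

1. If $g$ has no zero $\xi$ with $|\xi-c_0|\le|B|$, and $\Delta(B)\ge\Delta_0$, then $\int_BT=0$.
2. If $p$ is large and $\Delta(B)=p$, then $|\int_BT|\le np^{-1/2}|B|$.
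3. If $p$ is large and $\Delta(B)\le1$, then $T$ is constant on $B$.

*Proof.* Apply (5) at $c_0$ with $t=t_0x$. It is valid for $x\in\mathbb Z_p$ if $p$ is large, and for $x\in p^M\mathbb Z_p$ if $p$ is small.

Write $f(t_0x)=\sum_{i\ge1}a_ix^i$. Its derivative in $x$ is $-t_0\log R(c_0+t_0x)$. The map $G\mapsto\log(1+G)$ preserves Gauss norms that are at most $1/q$. Hence
$$|ia_i|\le\Delta(B),\qquad|a_1|=|B|\,|g(c_0)|.$$

In case 1 we have $|a_1|=\Delta(B)$ by (7). Suppose first that $\Delta(B)\ge p^{M+1}$. Then $|a_1p^M|\ge p$, and $|a_ip^{Mi}|<|a_1p^M|$ for $i\ge2$. By (I), the integral over $c_0+t_0p^M\mathbb Z_p$ vanishes. Since $c_0\in B$ is arbitrary, $\int_BT=0$.

It remains to treat large $p$ with $\Delta(B)\le p$. Put $G(x)=g(c_0+t_0x)$, $u_0=p^kc_0$ and $u=u_0(1+t_0x/c_0)$. Then
$$-t_0\log R=\frac{t_0G}{u_0}(1+h),\qquad1+h=\frac{u_0}u\sum_{l\ge0}\frac{(G/u)^l}{l+1}.$$
Let $\|\cdot\|_*$ be the Gauss norm of radius $p^{1/(2n)}$. Then
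$$\|G\|_*\le p^{1/2}\|g\|_B\le p^{-1/2},\qquad\|u/u_0-1\|_*\le p^{-1/2}.$$
Also $-l/2+v(l+1)\le-1/2$ for $l\ge1$. It follows that $\|h\|_*\le p^{-1/2}$.

Write $t_0Gh/u_0=\sum_{i\ge1}e_ix^{i-1}$. These bounds give $|e_1|<\Delta(B)$ and, for $i\ge2$,
$$|e_i/i|\le\Delta(B)\,p^{-\frac{i-1}{2n}+\frac{i-1}{p-1}}<\Delta(B).$$
Here we used $p-1>2n$. The $e_i$ lie in $\mathbb Q_p$, so all $e_i/i$ lie in $\mathbb Z_p$.

Therefore $T(c_0+t_0x)=T(c_0)\psi(f_0(x))$, where $f_0$ is the polynomial with $f_0(0)=0$ and $f_0'=t_0G/u_0$. Its degree is at most $n+1<p$.

If $\Delta(B)\le1$, then $f_0\in\mathbb Z_p[x]$, which proves 3. If $\Delta(B)=p$, then $pf_0$ reduces modulo $p$ to a nonconstant polynomial, and Weil's bound proves 2. In case 1 this reduction is linear, so the integral vanishes. ∎

### 4.2 The polynomial $g$ is not too flat

**Lemma 7.** We have $\|g\|_{p^{-k}\mathbb Z_p}\ge1$. Every ball $B\subset\{|c|=p^k\}$ satisfies
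$$\|g\|_B\ge p^{-\delta}\big(|B|/p^k\big)^\nu .$$

*Proof.* Write $\|\cdot\|$ for the Gauss norm in $u$. Let $x_1\le\dots\le x_n$ be the absolute values of the roots of $\tilde P$. Its coefficients satisfy
$$|\tilde P_j|\le\|\tilde P\|\prod_{i>j}\min(1,x_i)\prod_{i\le j}\min(1,x_i^{-1}),$$
and $|\tilde P_j|=\|\tilde P\|$ for $j=\#\{i:x_i<1\}$ and for $j=\#\{i:x_i\le1\}$.

By (M3), $r_-=\#\{i:x_i<p^{-\delta}\}$ and $r_+=\#\{i:x_i\le p^\delta\}$. Hence $|\tilde P_j|<p^{-\delta}\|\tilde P\|$ for $j\notin J$.

As $(\pi,k)$ is not exceptional, $|\tilde P_j|=\|\tilde P\|$ for some $j\ne1$. So $\|\tilde g\|\ge\|\tilde P\|$. It follows that $1=\|\tilde g-\tilde P\|\le\|\tilde g\|$, which is the first claim.

Choose $j_0$ with $|\tilde g_{j_0}|=\|\tilde g\|$. Necessarily $j_0\in J$. Put $V(X)=\prod_{j\in J\setminus\{j_0\}}(X-j)$. This polynomial has degree $\nu$, and $V(j_0)$ divides $n!$. For a unit $u_0$, the term $j=j_0$ therefore strictly dominates in
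$$\Big(V\big(u\tfrac d{du}\big)\tilde g\Big)(u_0)=\sum_jV(j)\,\tilde g_j\,u_0^j .$$
So this number has absolute value at least $p^{-\delta}$.

It is also a $\mathbb Z_p$-linear combination of the Taylor coefficients of $\tilde g$ at $u_0$ of order at most $\nu$. One of these thus has absolute value at least $p^{-\delta}$, which gives the second claim. ∎

### 4.3 Proof of (6)

For a ball $B\ni c_0$, put $B^\circ=\{x\in\overline{\mathbb Q}_p:|x-c_0|<p|B|\}$. Call $B$ *critical* if $B^\circ$ contains a zero of $g$. Discs are nested or disjoint, and $B^\circ\cap\mathbb Q_p=B$. So disjoint balls $B$ have disjoint discs $B^\circ$.

Start with the $p-1$ balls of radius $p^{k-1}$ covering $|c|=p^k$. Split a ball into its $p$ children whenever it is critical and is either not good or has $\Delta(B)>\Delta_0$. By (7) this process terminates. We consider the terminal balls.

**Non-critical terminal balls contribute nothing.** Let $B$ be one, and let $B^+\supset B$ be the ball of radius $p|B|$. By (7), $|g|$ is constant on $B$, with value $\|g\|_B=\|g\|_{B^+}$.

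If $B$ meets $\Omega$, this value is at most $1/q$, so $B$ is good and $B\subset\Omega$. By Lemma 7, $B^+\ne p^{-k}\mathbb Z_p$. Thus $B^+$ is a good ball that was split, whence $\Delta(B^+)\ge p\Delta_0$ and $\Delta(B)\ge\Delta_0$. Lemma 6(1) gives $\int_BT=0$.

**There are at most $n$ critical terminal balls.** Each is good and has $\Delta(B)\le\Delta_0$. By Lemma 7,
$$|B|\le p^{k\nu/(\nu+1)}\big(p^\delta\Delta(B)\big)^{1/(\nu+1)}.$$
If $p$ is small, or if $\Delta(B)\le1$, the trivial bound $|B|$ is enough. In the remaining case $p$ is large and $\Delta(B)=p$. Then Lemma 6(2) saves a factor $p^{1/2}\ge p^{1/(\nu+1)}$. This proves (6).

### 4.4 Large $p$ and $k=1$

Only tame $\chi$ contribute, and $|G_1(\chi)|\le2p^{-1/2}$. By Lemma 5, twisting a constituent with $\sigma>1$ by $\chi$ multiplies its gamma factor by $\chi(\mathrm{Nm}\,b)^{-1}$.

The constituents with $\sigma\le1$ are induced from tame characters of unramified extensions. Their residue fields form an étale $\mathbb F_p$-algebra $\mathbb E$ of degree $r_+$, and their characters give a character $\theta$ of $\mathbb E^\times$. Hence, for all but at most $n$ tame $\chi$,
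$$\gamma(s,\pi\otimes\chi,\psi)=C\chi(z_0)Y^{j_0}\,p^{-r_+/2}\sum_{t\in\mathbb E^\times}\theta(t)^{-1}\chi(\mathrm{Nm}\,t)^{-1}e\Big(\frac{\operatorname{Tr}t}p\Big),$$
where $C,z_0,j_0$ are independent of $\chi$ and $|C|=1$. For the remaining $\chi$, the coefficients on both sides have modulus at most one. Summing over $\chi$ gives, for some $z'\in\mathbb F_p^\times$,
$$|\mathrm{Kl}_1(z)|\le p^{-r_+/2}\Big|\sum_{t\in\mathbb E^\times}\theta(t)^{-1}e\Big(\frac{\operatorname{Tr}t+z'\,\mathrm{Nm}\,t}p\Big)\Big|+O(1).$$

If $r_+=0$, the sum has one term. If $r_+=1$, then $\theta\ne1$ because $(\pi,1)$ is not exceptional, and the sum is a Gauss sum or zero.

Let $r_+\ge2$. By the theorem of Deligne and Katz [Ka, §§4.1, 8.8], the function
$$x\mapsto\sum_{\mathrm{Nm}\,t=x}\theta(t)^{-1}e(\operatorname{Tr}t/p)$$
is, up to sign, the trace function of a lisse sheaf on $\mathbb G_m$. This sheaf has rank $r_+$, is pure of weight $r_+-1$, is tame at $0$, and has all slopes $1/r_+$ at $\infty$.

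After twisting by $e(z'x/p)$, all slopes at $\infty$ equal $1$. So $H^2_c=0$ and $\dim H^1_c=r_+$. By Deligne's Riemann hypothesis, the sum is at most $r_+p^{r_+/2}$.

Thus $\mathrm{Kl}_1(z)\ll1$, which completes the proof of the upper bound. ∎

## 5. Sharpness

Fix a large $p$, so that $\delta=0$.

**The case $r_-=r_+\ne1$.** Here $\nu=1$. Take a tempered principal series with $r_-$ unramified characters and $n-r_-$ characters of conductor exponent $k+1$, where $k\ge2$. Then $\mathrm{Kl}_k$ is supported on a single coset of $\mathbb Z_p^\times$ and has $L^2$-norm one. So its maximum modulus is at least $1$.

**The case $r_-<r_+$.** Let $k=(\nu+1)h$, where $h\to\infty$. Put
$$g_0(u)=C\sum_{j\in J}\frac{u^j}{\prod_{i\in J\setminus\{j\}}(j-i)} .$$
Choose the unit $C$ so that the coefficient of $u$ is $1$ if $1\notin[r_-,r_+]$, and $2$ otherwise. The lowest and highest terms of $g_0(u)-u$ then have degrees $r_-$ and $r_+$, with unit coefficients.

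By the divided difference identities, $g_0$ vanishes to order exactly $\nu$ at $u=1$, both over $\mathbb Q_p$ and modulo $p$. By Vandermonde's determinant, the polynomials modulo $p$ with exponents in $J$ that vanish to order at least $\nu$ at $1$ form a line.

Suppose $u_1\ne0$ is a root of $g_0$ modulo $p$ of order at least $\nu$. Then $g_0(u_1u)$ is proportional to $g_0(u)$ modulo $p$. Since $J$ contains two consecutive integers, $u_1=1$.

Put
$$\tilde P(u)=(g_0(u)-u)(1+p^ku)^{n-r_+}.$$
This determines a monic $P$ of degree $n$ and an element $z$ with $\tilde P(u)=p^kP(p^{-k}u)/z$. Note that $\tilde g\equiv g_0\pmod{p^k}$.

Let $E$ be the product of the fields $\mathbb Q_p[X]/(P_j)$, over the irreducible factors $P_j$ of $P$ with multiplicity, and let $\beta=-X$. Choose a unitary $\Theta$ with $\Theta(1+x)=\psi_E(\beta\log(1+x))$ on $\mathfrak a_E$. Let $\pi$ be the tempered representation with parameter $\operatorname{Ind}\Theta$.

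Properties (M1) and (M2) are immediate. The factors of $E$ are tame, so wild inertia acts on each induced representation through conjugates of the inducing character. All constituents of that representation therefore have the same slope, and the conductor formula gives (M3). Thus $\pi$ has the prescribed $r_\pm$, and (2) applies.

We evaluate the integral in (2) in the variable $u=p^kc$. The good balls in the first two items below have radius at least $p$, so they lie in $\Omega$.

* The ball $|u-1|\le p^{-h}$ has $|B|=p^{k-h}$ and $\|g\|_B=p^{-\nu h}$, so $\Delta(B)=1$. By Lemma 6(3), it contributes a number of modulus exactly $p^{k-h}$.
* For $1\le i<h$, the set $|u-1|=p^{-i}$ is a union of balls with $|B|=p^{k-i-1}$. On the corresponding discs in $\overline{\mathbb Q}_p$ we have $|g|=p^{-\nu i}$. Hence $\Delta(B)=p^{(\nu+1)(h-i)-1}\ge p$, and these balls contribute nothing by Lemma 6(1).
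* At every other nonzero residue class, $\tilde g$ vanishes modulo $p$ to order at most $\nu-1$. If $\nu=1$, these classes miss $\Omega$. If $\nu\ge2$, Lemma 7 holds on them with $\nu-1$ in place of $\nu$, and §4.3 bounds their total contribution by $O(p^{k(\nu-1)/\nu})$.

Since also $\mathcal E\to0$, we obtain
$$|\mathrm{Kl}_k(z)|=(1+o(1))\,p^{k/2-h}=(1+o(1))\,p^{\,k\left(\frac12-\frac1{\nu+1}\right)}.$$

**Supercuspidal examples.** For $(r_-,r_+)=(0,n)$, the construction works with $g_0=C(u-1)^n$ for any unit $C$.

The cover $u\mapsto u/(u-1)^n$ of the projective line over $\mathbb F_p$ has an $n$-cycle, an $(n-1)$-cycle and a transposition among its inertia generators. So its geometric monodromy group is $S_n$. By Chebotarev's theorem for function fields, once $p$ is sufficiently large in terms of $n$, some $C$ makes $C(u-1)^n-u$ irreducible modulo $p$.

For this $C$, the algebra $E$ is the unramified field of degree $n$, and the conjugates of $\Theta$ are distinct on $1+p^{k-1}\mathcal O_E$. Hence $\operatorname{Ind}\Theta$ is irreducible and $\pi$ is supercuspidal. This completes the proof of Theorem 3. ∎

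## References

[A1] E. Assing, *On the size of p-adic Whittaker functions*, Trans. Amer. Math. Soc. 372 (2019); arXiv:1710.00360.

[A2] E. Assing, *An observation concerning highly ramified ε-factors*, arXiv:2404.03388.

[AC] E. Assing and A. Corbett, *Voronoï summation via switching cusps*, arXiv:1904.02025.

[C] A. Corbett, *Voronoĭ summation for GL_n: collusion between level and modulus*, arXiv:1807.00716.

[CZ] T. Cochrane and Z. Zheng, *Pure and mixed exponential sums*, Acta Arith. 91 (1999).

[D] P. Deligne, *Les constantes des équations fonctionnelles des fonctions L*, in Lecture Notes in Math. 349 (1973).

[IT] A. Ichino and N. Templier, *On the Voronoĭ formula for GL(n)*, Amer. J. Math. 135 (2013).

[JL] D. Jiang and Z. Li, *The Voronoi summation formula for GL_n and the Godement–Jacquet kernels*, Math. Z. 309 (2025).

[Ka] N. Katz, *Gauss Sums, Kloosterman Sums, and Monodromy Groups*, Ann. of Math. Studies 116 (1988).

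[Ko] H. Koch, *Classification of the primitive representations of the Galois group of local fields*, Invent. Math. 40 (1977).

[Mi] M. Miyauchi, *Whittaker functions associated to newforms for GL(n) over p-adic fields*, J. Math. Soc. Japan 66 (2014).

[MS] S. D. Miller and W. Schmid, *A general Voronoi summation formula for GL(n,ℤ)*, arXiv:0912.1065.

[SW] Z. Shen and H. Wu, *Voronoi–Hankel transforms*, arXiv:2606.04336.

[Ta] J. Tate, *Number theoretic background*, Proc. Sympos. Pure Math. 33, part 2 (1979).

[Te] N. Templier, *Large values of modular forms*, arXiv:1207.6134.
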